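\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\DeclareMathOperator{\md}{mod}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Kos}{Kos}
\def\K{\mathbb K}
\def\F{\mathbb F}
\def\P{\mathbb P}
\def\Ga{\mathbb G_a}
\def\Gm{\mathbb G_m}
\def\g{\mathfrak g}
\def\cO{\mathcal O}

\newtheorem{theorem}{Theorem}
\newtheorem{stm}{Proposition}
\newtheorem{lmm}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{exmp}{Example}
\newtheorem{prob}{Problem}
\newtheorem{remark}{Remark}

\begin{document}\sloppy

\title{Syzygies and modality of additive actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An additive action on an equivariantly embedded projective variety $X$ defines a sequence of local algebras $A_k=H^0(X,\cO(k))^*$. We prove that the growth exponent of their Betti numbers equals the modality of the action. This is a case of a theorem on Lie algebra cohomology that holds for any connected solvable group and any projective variety. For additive actions with finitely many orbits on Cohen--Macaulay varieties, we construct the minimal free resolution of $A_k$, $k\gg0$, from the orbits.
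\end{abstract}

\maketitle

\section{Introduction}

We work over an algebraically closed field $\K$ of characteristic zero. An effective action of the vector group $\Ga^n$ on an irreducible variety $X$ is called additive if one of its orbits is open. Unlike a toric variety, such a variety may contain continuous families of orbits. The largest number of parameters in such a family is the modality of the action.

Hassett and Tschinkel~\cite{HT} attached a local algebra to an additive action and a linear system. For $X\subseteq\P(V)$ their construction gives finite-dimensional algebras
$$A_k=H^0(X,\cO(k))^*=\K[t_1,\ldots,t_n]/J_k,\qquad k\geq1 .$$
They showed that an additive action on $\P^n$ has finitely many orbits exactly when $A_1\cong\K[e]/(e^{n+1})$. Arzhantsev and Sharoyko~\cite{AS} found the algebras that give actions of modality one on $\P^n$. Dzhunusov~\cite{Dz} classified additive actions on complete toric surfaces. Already there, one surface can carry actions of different modalities. Many actions with finitely many orbits come from hyperplane arrangements~\cite{Cr}, and the related algebras are studied in~\cite{CL}. We refer to~\cite{AZ} for a survey.

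This paper shows how the algebras $A_k$ reflect the orbits of an arbitrary additive action. The answer is given by syzygies. In Theorem~\ref{main} we prove that \emph{the growth exponent of the total Betti number of $A_k$ equals the modality}. In particular, there are finitely many orbits if and only if the Betti numbers are bounded. These numbers are the dimensions of the Lie algebra cohomology of $H^0(X,\cO(k))$. In this form we prove the theorem for every connected solvable group, with no assumption on singularities and no open orbit.

In Theorem~\ref{finite} we consider a unipotent group with finitely many orbits. We prove that the dimension of each cohomology group is eventually constant in $k$. Suppose in addition that $X$ is Cohen--Macaulay and has the same dimension as the group. Then the $i$th dimension is a sum of explicit multiplicities over the orbits of codimension $i$, and the orbits give a minimal resolution.

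Both results have classical prototypes for reductive groups. There the growth of multiplicities is governed by the complexity~\cite{Ti}, which equals the modality of a Borel subgroup by Vinberg's theorem~\cite{Vi}. For a flag variety, Theorem~\ref{finite} corresponds to Kostant's theorem~\cite{Ko} and to Kempf's resolution~\cite{Ke}. Beyond the reductive case, finiteness of the number of orbits is known to imply finiteness and boundedness statements, by the theory of holonomic modules; see Etingof and Schedler~\cite{ES}, Aizenbud, Gourevitch and Minchenko~\cite{AGM}, and Kitagawa~\cite{Ki}. To our knowledge, the exact growth exponent, the resulting converse, and the stabilization are new in this generality.

Sections~\ref{secmod} and~\ref{secdiff} contain preliminaries. In Section~\ref{secupper} we bound cohomology by reduction modulo a prime comparable to $k$. Section~\ref{secfin} treats $D$-modules in the case of finitely many orbits. The main theorems are stated and proved in Section~\ref{secmain}. Section~\ref{secex} gives examples and the questions that we leave open.

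\section{Modality and Hassett--Tschinkel algebras}\label{secmod}

Throughout, $G$ is a connected solvable linear algebraic group with Lie algebra $\g$, and $V$ is a rational $G$-module of dimension $N$. We put $S=\K[V]=\K[x_1,\ldots,x_N]$. We fix an invariant irreducible closed subvariety $X\subseteq\P(V)$ of dimension $n$ with homogeneous coordinate ring $R$. Thus $R_k=H^0(X,\cO(k))$ for $k\gg0$. For $Y\subseteq\P(V)$, let $\widehat Y$ be the preimage of $Y$ in $V\setminus\{0\}$. A graded module is \emph{supported on $Y$} if its support lies in $\widehat Y\cup\{0\}$.

\begin{defn}
Let $Y$ be a closed invariant subset and $Y_d$ the union of its orbits of dimension $d$. The \emph{modality} $\md Y$ is the maximum of $\dim Y_d-d$ over the non-empty sets $Y_d$. We put $\md\varnothing=0$.
\end{defn}

So $\md Y=0$ if and only if $Y$ consists of finitely many orbits.

By an \emph{$(S,G)$-module} we mean a finitely generated graded $S$-module $F$ with a compatible rational action of $G$ that preserves degrees. We put
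$$\beta_F(k)=\max_{\chi}\ \sum_i\dim H^i(\g,F_k\otimes\chi),$$
where $\chi$ runs over the characters of $G$. We write $\beta(k)$ for the same number with $H^0(X,\cO(k))$ in place of $F_k$. If $G$ is unipotent, there is no twist, and
$$\beta(k)=\sum_i\beta_i(k),\qquad \beta_i(k)=\dim H^i\bigl(\g,H^0(X,\cO(k))\bigr).$$

Suppose now that $G=\Ga^n$ acts additively. If $X$ is normal, every very ample line bundle gives an equivariant embedding as above, see~\cite{HT}. The enveloping algebra of $\g$ is a polynomial ring $\K[t]=\K[t_1,\ldots,t_n]$.

\begin{lmm}\label{ht}
The $\K[t]$-module $A_k=H^0(X,\cO(k))^*$ is isomorphic to a local algebra $\K[t]/J_k$, and $\beta_i(k)=\dim\Tor_i^{\K[t]}(A_k,\K)$ is its $i$th Betti number.
\end{lmm}

\begin{proof}
A section that vanishes on the open orbit is zero. Hence the evaluation at one point of this orbit generates $A_k$. The $t_j$ act nilpotently, so the quotient is local. The Koszul complex of $t_1,\ldots,t_n$ on $A_k$ is dual to the cochain complex of $\g$ with coefficients in $H^0(X,\cO(k))$.
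\end{proof}

\section{Differential operators and Lie algebra cohomology}\label{secdiff}

In this section the ground field $\kappa$ is arbitrary. We denote by $h(C)$ the total dimension of the cohomology of a complex $C$, and by $\Kos$ a Koszul complex.

Let $D$ be the Weyl algebra on generators $x_i,\partial_i$, $1\leq i\leq N$, and let $\theta=\sum x_i\partial_i$. Suppose that a finite-dimensional Lie algebra $\mathfrak a$ acts on $S$ by linear vector fields $\tilde\xi=\sum a_{ij}x_i\partial_j$. The symbol of $\tilde\xi$ is the bilinear form $q_\xi=\sum a_{ij}x_iy_j$ on $V\times V^*$. Suppose also that $\mathfrak a$ acts on a graded $S$-module $F$, preserving degrees and obeying the Leibniz rule.

If $E$ is a left $D$-module, then $\mathfrak a$ acts on $F\otimes_SE$ by
$$\xi(a\otimes e)=\xi a\otimes e+a\otimes\tilde\xi e .$$
For a bounded complex $E$ of left $D$-modules, we consider the total Chevalley--Eilenberg complex
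$$\Phi(E)=C^\bullet(\mathfrak a,F\otimes_SE).$$
The functor $\Phi$ preserves quasi-isomorphisms between complexes with $S$-flat terms.

\begin{lmm}\label{gr}
The complex $\Phi(D)$ has an exhaustive filtration, bounded below, whose associated graded complex is $\Kos(q;F[y])$. Here $F[y]=F\otimes\kappa[y_1,\ldots,y_N]$, and $q$ is the list of the forms $q_\xi$ for a basis of $\mathfrak a$.
\end{lmm}

\begin{proof}
Filter $F\otimes_SD=F\otimes\kappa[\partial]$ by the order of operators, and shift the filtration by $i$ on cochains of degree $i$. The terms $a\otimes\tilde\xi P$ of the differential raise the order by one and induce multiplication by $q_\xi$. The remaining terms do not raise the order.
\end{proof}

\begin{lmm}\label{kos}
Let $C$ be a complex of modules over a commutative $\kappa$-algebra and $z$ an element of this algebra. Then
$$h(\Kos(z;C))\leq2\,h(C),\qquad h(\Kos(z^p;C))\leq p\,h(\Kos(z;C))\quad\text{for }p\geq1 .$$
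\end{lmm}

\begin{proof}
Use the exact triangles $C\to C\to\Kos(z;C)$ and $\Kos(z^j;C)\to\Kos(z^{j+1};C)\to\Kos(z;C)$.
\end{proof}

\section{An upper bound for cohomology}\label{secupper}

The proof below uses the Azumaya property of the Weyl algebra in positive characteristic, a tool familiar from~\cite{BMR}.

\begin{stm}\label{upper}
Let $F$ be an $(S,G)$-module supported on a closed invariant subset $Y$ of modality $m$. Then $\beta_F(k)=O(k^m)$.
\end{stm}

\begin{proof}
We may assume that $F_j=0$ for $j<0$. Let $\mathfrak a=\g\oplus\K\xi_0$, where the central element $\xi_0$ acts on $S$ by $\theta$. Let $q$ be the list of symbols of a basis of $\g$ and of $\xi_0$.

\emph{Step 1. The zeros of the symbols.}
Consider the cone
$$Z=\{(v,\sigma)\in(\widehat Y\cup\{0\})\times V^*:\ \sigma(\g v+\K v)=0\}.$$
If $v\in\widehat{Y_d}$, then $\dim(\g v+\K v)=d+1$. So the part of $Z$ over $\widehat{Y_d}$ has dimension at most $(d+m+1)+(N-d-1)=N+m$. The part over the origin has dimension $N$. Put $e=N+m$. There is a basis $z_1,\ldots,z_{2N}$ of linear forms on $V\times V^*$ such that $z_1,\ldots,z_e$ have no common zero on $Z$ except the origin. Then the number
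$$\ell=h\bigl(\Kos(q,z_1,\ldots,z_e;F[y])\bigr)$$
is finite.

\emph{Step 2. Reduction modulo $p$.}
Choose a finitely generated subring $B\subset\K$ over which the algebra $\g$, its actions on $S$ and $F$, the module $F$ and the basis $z_i$ are defined. The character group of $G$ is finitely generated, so we may assume that the differentials of all characters are defined over $B$. By generic freeness, after inverting an element of $B$ the model of $F$ and the cohomology of the above Koszul complex are flat over $B$. Hence the number $\ell$ is the same over every residue field of $B$.

The ring $B$ has residue fields of every sufficiently large prime characteristic. Given a large $k$ and a character $\chi$, choose a residue field $\kappa$ of characteristic $p$ with $k<p\leq2k$. Ranks of matrices can only drop under reduction. So it suffices to bound $\dim H^*(\g,F_k\otimes\chi)$ over $\kappa$.

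From now on we work over $\kappa$. We twist the action of $\g$ on $F$ by $\chi$, and let $\xi_0$ act on $F_j$ by the scalar $j-k$. This is the setting of Section~\ref{secdiff}. The symbols $q$ depend neither on $k$ nor on $\chi$.

\emph{Step 3. Comparison of two complexes.}
The elements $x_i^p$ and $\partial_i^p$ are central in $D$. Consider the complexes of left $D$-modules
$$E_1=\Kos(x_1^p,\ldots,x_N^p;S),\qquad E_2=\Kos(x_1^p,\ldots,x_N^p,\partial_1^p,\ldots,\partial_N^p;D).$$
The first is a resolution of $\overline S=S/(x_i^p)$. The second is a free resolution of
$$D/(x_i^p,\partial_i^p)\cong\End_\kappa(\overline S)\cong\overline S^{\,\oplus p^N}.$$
So there is a quasi-isomorphism $E_2\to E_1^{\oplus p^N}$. All terms are free over $S$, and therefore $h(\Phi(E_2))=p^N h(\Phi(E_1))$.

Give the Koszul generators of $E_1$ degree $p$. Then $\Phi(E_1)$ is a complex of graded spaces. Since $k<p$, its component of degree $k$ is $C^\bullet(\mathfrak a,F_k\otimes\chi)$, and $\xi_0$ acts there by zero. Consequently,
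\begin{equation}\label{one}
p^N\dim H^*(\g,F_k\otimes\chi)\leq h(\Phi(E_2)).
\end{equation}

Filter $\Phi(E_2)$ as in Lemma~\ref{gr}, assigning the orders $0$ and $p$ to the Koszul generators for $x_i^p$ and $\partial_i^p$. The associated graded complex is $\Kos(q,x^p,y^p;F[y])$. In characteristic $p$, the forms $z_1^p,\ldots,z_{2N}^p$ are another basis of the span of the $x_i^p$ and $y_i^p$. Lemma~\ref{kos} now gives
\begin{equation}\label{two}
h(\Phi(E_2))\leq h\bigl(\Kos(q,z_1^p,\ldots,z_{2N}^p;F[y])\bigr)\leq2^{2N-e}p^e\ell .
\end{equation}
By \eqref{one} and \eqref{two}, we get $\beta_F(k)\leq2^{N-m}\ell p^m\leq2^N\ell k^m$.
\end{proof}

\section{Unipotent groups with finitely many orbits}\label{secfin}

In this section $G$ is unipotent and has finitely many orbits on $X$. By the Lefschetz principle we may take $\K=\mathbb C$. We use right $D$-modules and the standard formalism of holonomic modules~\cite{HTT}, also over the field $\F=\K(s)$.

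Grade $D$ by $\deg x_i=1$ and $\deg\partial_i=-1$. A graded right $D$-module $M$ has the $D$-linear endomorphism
$$s\colon u\mapsto u\theta+(\deg u)\,u .$$
Thus $M$ is a $D[s]$-module. We put $M_\F=M\otimes_{\K[s]}\F$.

\begin{defn}
A \emph{$(D,G)$-module} is a finitely generated graded right $D$-module with a compatible rational action of $G$ that preserves degrees and has differential $u\mapsto-u\tilde\xi$.
\end{defn}

Take $F=R$ and $\mathfrak a=\g$ in Section~\ref{secdiff}. Then $\mathcal C=\Phi(D)$ is a complex of finitely generated graded right $D$-modules supported on $X$. Its top cohomology is the module introduced in~\cite{ES}.

\begin{lmm}\label{equiv}
The cohomology modules $H^i(\mathcal C)$ are $(D,G)$-modules.
\end{lmm}

\begin{proof}
The group $G$ acts rationally on $\mathcal C$, through its actions on $\g$ and $R$ and by conjugation on $D$. The differential of this action at $\xi$ is the Lie derivative on cochains minus right multiplication by $\tilde\xi$. The Lie derivative is homotopic to zero by Cartan's formula.
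\end{proof}

Let $O$ be an orbit. Choose a linear form $f$ whose restriction to $\widehat O$ is non-zero and invariant. Orbits of a unipotent group on an affine variety are closed, so $O=\overline O\setminus\{f=0\}$. Moreover, $O$ is an affine space, and $f$ identifies $\widehat O$ with $O\times\Gm$. Let $\iota=\iota_O\colon\widehat O\to V$ be the embedding. Let $\omega$ be the right $D$-module of top forms on $\widehat O$, and let $\eta\in\omega$ be a non-zero $G\times\Gm$-invariant form. The formal expression $\eta f^{-s}$ satisfies
\begin{equation}\label{gen}
(\eta f^{-s})\,\tilde\xi=0\quad(\xi\in\g),\qquad(\eta f^{-s})\,\theta=s\,\eta f^{-s}.
\end{equation}
We put
$$\mathcal N_O=(\eta f^{-s})D[s]\subseteq\iota_+(\omega[s]f^{-s}),\qquad\nabla_O=\iota_+(\omega[s]f^{-s})\otimes_{\K[s]}\F .$$
By \eqref{gen}, the element $\eta f^{-s}$ generates $\mathcal N_O$ already over $D$.

The direct image of $\omega$ is regular holonomic on $\{f\neq0\}$. So the following known facts apply to it.
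\begin{enumerate}
\item[(a)] For every integer $j$, the element $\eta f^{-s+j}$ generates $\nabla_O$ over $D\otimes\F$. In particular, $(\mathcal N_O)_\F=\nabla_O$. This is Bernstein's lemma on $b$-functions.
\item[(b)] For all integers $k\gg0$ one has $\mathcal N_O/(s-k)\cong\iota_+\omega$; see~\cite{BG} or~\cite[Theorem~1.3]{WZ}.
\item[(c)] No component of the characteristic variety of $\mathcal N_O$ lies over $\{f=0\}$. This is Ginsburg's theorem~\cite{Gi}; see also~\cite[Theorem~1.6]{Wu}.
\end{enumerate}

The next lemma is a standard consequence of (a).

\begin{lmm}\label{clean}
Over $\F$, the canonical map $\iota_!(\omega f^{-s})\to\iota_+(\omega f^{-s})=\nabla_O$ is an isomorphism. Moreover, $\Ext^j_{D\otimes\F}(\nabla_O,\nabla_{O'})=0$ for all orbits $O,O'$ and all $j\geq2$.
\end{lmm}

\begin{proof}
By (a), the module $\nabla_O$ has no non-zero quotient supported on $\{f=0\}$. The same holds with $-s$ in place of $s$. By duality, $\iota_!(\omega f^{-s})$ has no non-zero submodule supported there. The kernel and the cokernel of the canonical map are supported there, so they vanish.

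If $O\neq O'$, then one of these orbits is disjoint from the closure of the other. In this case all $\Ext$ groups vanish, by the adjunction for $\iota_{O!}$ or for $\iota_{O'+}$. If $O=O'$, the same adjunction identifies them with the de Rham cohomology of $O\times\Gm$, which lies in degrees $0$ and $1$.
\end{proof}

\begin{lmm}\label{split}
Let $M$ be a $(D,G)$-module supported on $X$. Then $M_\F$ is a finite direct sum of modules of the form $\nabla_O$.
\end{lmm}

\begin{proof}
Let $M$ be supported on a closed invariant set $Y$. We use induction on the number of orbits in $Y$. If $Y$ is empty, then $M$ is generated by homogeneous elements killed by all $x_i$. They are eigenvectors of $s$, so $M_\F=0$.

Otherwise, let $O$ be an orbit that is open in $Y$. By Kashiwara's equivalence, near $\widehat O$ the module $M$ is the direct image of a module $M^\circ$ on $\widehat O$. The group $G\times\Gm$ acts on $M^\circ$ and is transitive on $\widehat O$. The stabilizer of a point $v$ is a connected subgroup $H\subseteq G$.

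Let $\xi$ lie in the Lie algebra of $H$. In coordinates on $\widehat O$ we have $\tilde\xi=\sum a_i\partial_i$ with $a_i(v)=0$. Also $\sum\partial_i(a_i)$ vanishes at $v$, since $\xi$ acts nilpotently on the tangent space. Hence, for $u\in M^\circ$, the element
$$u\tilde\xi=\sum(u\partial_i)a_i-u\sum\partial_i(a_i)$$
is zero in the fiber of $M^\circ$ at $v$. So $H$ acts trivially on this fiber. It follows that $M^\circ=I\otimes\K[\widehat O]$, where $I$ is the $\K[s]$-module of $G\times\Gm$-invariants.

The elements of $I$ satisfy equations \eqref{gen}, and the fields $\tilde\xi$ and $\theta$ generate the tangent sheaf of $\widehat O$. Therefore $M^\circ_\F$ is a direct sum of copies of $\omega f^{-s}$. The sum is finite because $M$ is finitely generated.

By Lemma~\ref{clean}, the composition $\iota_!M_\F^\circ\to M_\F\to\iota_+M_\F^\circ$ is an isomorphism. Thus $M_\F\cong\iota_+M^\circ_\F\oplus M'_\F$, where $M'\subseteq M$ is the $(D,G)$-submodule of elements supported on $Y\setminus O$. The induction hypothesis applies to $M'$.
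\end{proof}

Let $\mu_O^i$ be the multiplicity of $\nabla_O$ in $H^i(\mathcal C)_\F$.

\begin{stm}\label{count}
For all $k\gg0$,
$$\sum_i\beta_i(k)\,\tau^i=\sum_{O}\sum_i\mu_O^i\,\tau^{i-\dim O}.$$
If $X$ is Cohen--Macaulay and $O$ has codimension $c$, then for $k\gg0$ the local cohomology along $O$ satisfies
$$\sum_j\dim H^j\bigl(\g,H^c_O(X,\cO(k))\bigr)\,\tau^{j+c}=\sum_i\mu_O^i\,\tau^{i-\dim O}.$$
\end{stm}

\begin{proof}
By Lemmas~\ref{equiv}--\ref{split}, there are no $\Ext$ groups of degree at least two between the cohomology modules of $\mathcal C_\F$. So $\mathcal C_\F$ is isomorphic in the derived category to $\bigoplus_{O,i}\nabla_O[-i]^{\oplus\mu_O^i}$. The ring $D[s]$ is noetherian. Hence $\mathcal C$ and $\bigoplus\mathcal N_O[-i]^{\oplus\mu_O^i}$ become isomorphic after inverting one non-zero polynomial in $s$. The modules $\mathcal N_O$ have no $\K[s]$-torsion, so (b) gives
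\begin{equation}\label{cone}
\operatorname{Cone}(s-k\colon\mathcal C\to\mathcal C)\cong\bigoplus_{O,i}(\iota_{O+}\omega)[-i]^{\oplus\mu_O^i},\qquad k\gg0 .
\end{equation}

Let $E$ be a bounded complex of graded left $D$-modules whose terms are finite sums of localizations of $S$ at homogeneous elements. Then $\mathcal C\otimes^L_DE=\Phi(E)$, and $s$ acts on the component $\Phi(E)_j$ of degree $j$ by the scalar $j$. Apply $\otimes^L_DE$ to \eqref{cone}. On the left we get $\Phi(E)_k\oplus\Phi(E)_k[1]$. Its Poincar\'e polynomial is $1+\tau^{-1}$ times that of $\Phi(E)_k$. On the right, $\iota_{O+}\omega$ gives the de Rham complex of $\widehat O$ with coefficients in $\K[\widehat O]\otimes_SE$, shifted by $\dim O+1$.

Take $E=S$. Then $\iota_{O+}\omega$ contributes $(1+\tau^{-1})\tau^{-\dim O}$, and we obtain the first formula.

For the second formula, let $g_1,\ldots,g_r$ be homogeneous generators of the ideal of $\overline O$. Take the \v Cech complex
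$$E=S_f\otimes_S\bigotimes_{j}(S\to S_{g_j}).$$
The complex $\K[\widehat{O'}]\otimes_SE$ equals $\K[\widehat O]$ for $O'=O$ and is acyclic for every other orbit $O'$. The complex $(R\otimes_SE)_k$ computes $H^*_O(X,\cO(k))$. This cohomology is concentrated in degree $c$, because $X$ is Cohen--Macaulay and $O$ is a smooth closed subvariety of the affine set $X\setminus\{f=0\}$. Indeed, it vanishes below $c$ by depth. It vanishes above $c$ because $O$ is locally cut out in $X$ by $c$ equations set-theoretically: this holds at a general point of $O$, hence at every point by homogeneity. The second formula follows.
\end{proof}

It remains to compute the multiplicities. Assume that $\dim G=n$. Let $\Lambda\subseteq\widehat X\times V^*$ be the subscheme given by the $n$ bilinear equations $\sigma(\xi v)=0$, where $\xi$ runs over a basis of $\g$. As a set, it is the union of the vector bundles
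$$\Lambda_O=\{(v,\sigma):\ v\in\widehat O,\ \sigma(\g v)=0\}.$$
Each of them has dimension $(\dim O+1)+(N-\dim O)=N+1$. So their closures are the irreducible components of $\Lambda$.

\begin{defn}
The \emph{multiplicity} $\mu_O\geq1$ of an orbit $O$ is the length of the local ring of $\Lambda$ at the generic point of $\Lambda_O$.
\end{defn}

\begin{stm}\label{mult}
Let $X$ be Cohen--Macaulay and $\dim G=n$. Then $\mu_O^n=\mu_O$, and $\mu_O^i=0$ for $i\neq n$.
\end{stm}

\begin{proof}
The scheme $\Lambda$ has codimension $n$ in the Cohen--Macaulay variety $\widehat X\times V^*$. So its equations form a regular sequence. By Lemma~\ref{gr}, over $V\setminus\{0\}$ the complex $\mathcal C$ has the single cohomology module $M=H^n(\mathcal C)$, and $\operatorname{gr}M=\cO_\Lambda$. This proves the second assertion.

By Lemma~\ref{split}, there is a $D[s]$-linear map $M\to\bigoplus_O\mathcal N_O^{\oplus\mu_O^n}$ whose kernel and cokernel are killed by a non-zero polynomial in $s$. On the associated graded modules, $s$ acts as the symbol $\sigma(v)$ of $\theta$. So this function vanishes on the characteristic varieties of the kernel and the cokernel. It does not vanish identically on any $\Lambda_O$, because $v\notin\g v$. Hence the source and the target have the same multiplicity along each $\Lambda_O$.

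By \eqref{gen}, the characteristic cycle of $\mathcal N_O$ over $\{f\neq0\}$ is $\Lambda_O$ with multiplicity one. By (c) it has no other components. Thus $\mu_O=\mu_O^n$.
\end{proof}

\section{Main results}\label{secmain}

\begin{theorem}\label{main}
Let a connected solvable group $G$ act linearly on a projective variety $X\subseteq\P(V)$, and let $m=\md X$. There are constants $c_1,c_2,r>0$ such that for all $k\geq1$
$$\beta(k)\leq c_2k^m\qquad\text{and}\qquad\max_{k\leq j\leq k+r}\beta(j)\geq c_1k^m .$$
In particular,
$$\md X=\limsup_{k\to\infty}\frac{\log\beta(k)}{\log k},$$
and $G$ has finitely many orbits on $X$ if and only if $\beta(k)$ is bounded.
\end{theorem}

\begin{proof}
The upper bound is Proposition~\ref{upper} for $F=R$. By the Lie--Kolchin theorem, $\beta(k)\geq1$ for all $k$. So it suffices to prove the lower bound for $m\geq1$ and large $k$.

Choose a minimal closed invariant subset $W\subseteq X$ of modality $m$. By minimality, $W$ is irreducible and its general orbit has codimension $m$. Call an $(S,G)$-module \emph{small} if it is supported on a proper closed subset of $W$. Its support is invariant, so Proposition~\ref{upper} gives $\beta_F(k)=O(k^{m-1})$ for every small module $F$.

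\begin{lmm}\label{inv}
Let $F$ be an $(S,G)$-module that is supported on $W$ and is not small. There is $c>0$ such that $\max_\chi\dim(F_k\otimes\chi)^{\g}\geq ck^m$ for $k\gg0$.
\end{lmm}

\begin{proof}
First let $F=A$ be the homogeneous coordinate ring of $W$. By Rosenlicht's theorem there are algebraically independent invariants $\varphi_1,\ldots,\varphi_m\in\K(W)$. Their common denominators form a non-zero invariant homogeneous ideal in $A$. It contains a non-zero semi-invariant $g_0$ of some degree $e\geq1$. Put $g_i=g_0\varphi_i$, and choose a non-zero semi-invariant $g\in A_1$. Write $k=le+l'$ with $0\leq l'<e$. The monomials of degree $l$ in $g_0,\ldots,g_m$, multiplied by $g^{l'}$, are $\binom{l+m}{m}$ linearly independent semi-invariants of one weight in $A_k$.

In general, let $F'\subseteq F$ consist of the elements killed by the ideal of $W$. This ideal is a minimal prime of $F$, so $F'$ is not small. The $A$-torsion submodule $T\subset F'$ is small. A non-zero homogeneous semi-invariant of $F'/T$ generates a shifted and twisted copy of $A$. So the assertion holds for $F'/T$. It follows for $F'$, and hence for $F$, from the exact sequence
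$$(F'_k\otimes\chi)^\g\to((F'/T)_k\otimes\chi)^\g\to H^1(\g,T_k\otimes\chi).\qedhere$$
\end{proof}

Choose $e$ such that the space $Q\subset S_e$ of forms vanishing on $W$ has zero set $W$. Consider the equivariant Koszul complex $\mathcal K$ with terms $\bigwedge^jQ\otimes R(-je)$. Each $\bigwedge^jQ$ has a filtration with one-dimensional quotients. Therefore, for every character $\chi$,
\begin{equation}\label{three}
h\bigl(C^\bullet(\g,\mathcal K_k\otimes\chi)\bigr)\leq\sum_{j=0}^{\dim Q}\binom{\dim Q}{j}\beta_R(k-je).
\end{equation}

The homology modules $F^{(j)}=H_j(\mathcal K)$ are supported on $W$, and $F^{(0)}=R/QR$ is not small. Let $a$ be the largest index such that $F^{(a)}$ is not small. The spectral sequence
$$E_2^{i,-j}=H^i(\g,F^{(j)}_k\otimes\chi)$$
converges to the cohomology of the complex in \eqref{three}. No differential enters the term $E^{0,-a}$. The differentials leaving it land in subquotients of the terms with $j>a$. These have dimension $O(k^{m-1})$, uniformly in $\chi$. By Lemma~\ref{inv}, for a suitable $\chi$ the left side of \eqref{three} is at least $ck^m-O(k^{m-1})$. This gives the lower bound with $r=e\dim Q+1$.
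\end{proof}

\begin{remark}
Let $G$ be a Borel subgroup of a connected reductive group $\Gamma$ that acts linearly on $X$. By Kostant's theorem, $\beta(k)$ equals $2^{\operatorname{rk}\Gamma}$ times the largest multiplicity of a simple module in $H^0(X,\cO(k))$. Let $c$ be the codimension of a general $G$-orbit. Semi-invariant sections of a fixed weight restrict injectively to a $c$-dimensional subvariety that meets the general orbits. So $\beta(k)=O(k^c)$, and Theorem~\ref{main} gives Vinberg's equality $\md X=c$.
\end{remark}

\begin{theorem}\label{finite}
Let a unipotent group $G$ act linearly on a projective variety $X\subseteq\P(V)$ with finitely many orbits.
\begin{enumerate}
\item Every sequence $\beta_i(k)$ is constant for $k\gg0$.
\item Let $X$ be Cohen--Macaulay and $\dim G=\dim X=n$. Then for $k\gg0$
$$\beta_i(k)=\sum_{\codim O=i}\mu_O .$$
Moreover, $H^i_O(X,\cO(k))\cong\K[G]^{\oplus\mu_O}$ for every orbit $O$ of codimension $i$, and the Cousin complex
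$$0\to H^0(X,\cO(k))\to I^0\to\cdots\to I^n\to0,\qquad I^i=\bigoplus_{\codim O=i}H^i_O(X,\cO(k)),$$
is the minimal injective resolution of the rational $G$-module $H^0(X,\cO(k))$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assertion (1) follows from Proposition~\ref{count}. The formula in (2) follows from Propositions~\ref{count} and~\ref{mult}.

Put $P=H^i_O(X,\cO(k))$, where $i=\codim O$. This is a rational $G$-module~\cite{Ke}. By the same two propositions, $\dim P^\g=\mu_O$ and $H^1(\g,P)=0$. The injective hull $P\subseteq\K[G]^{\oplus\mu_O}$ induces an isomorphism on invariants. Since $H^1(\g,P)=0$, its cokernel has no non-zero invariants. As $G$ is unipotent, the cokernel is zero.

Filter $X$ by the unions of orbits of codimension at least $i$. The local cohomology along each orbit is concentrated in one degree, equal to its codimension. So the spectral sequence of this filtration reduces to the complex $I^\bullet$, which therefore computes $H^*(X,\cO(k))$. By Serre's vanishing theorem, $I^\bullet$ is a resolution of $H^0(X,\cO(k))$ for $k\gg0$.

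The complex $(I^\bullet)^G$ computes the cohomology of $\g$ with coefficients in $H^0(X,\cO(k))$. Its $i$th term already has dimension $\beta_i(k)$. So its differentials vanish, which means that the resolution is minimal.
\end{proof}

\begin{corollary}\label{add}
For an additive action on a projective variety $X\subseteq\P(V)$, the growth exponent of the total Betti number of $A_k$ equals the modality. The following conditions are equivalent.
\begin{enumerate}
\item The number of orbits is finite.
\item The Betti numbers of the algebras $A_k$ are bounded.
\item The Betti numbers of $A_k$ do not depend on $k$ for $k\gg0$.
\end{enumerate}
Suppose that they hold and that $X$ is Cohen--Macaulay. Then for $k\gg0$ the dual of the Cousin complex is the minimal free resolution of $A_k$ over $\K[[t_1,\ldots,t_n]]$. If $X$ is also normal and $-K_X=\sum a_jD_j$, where the $D_j$ are the boundary divisors, then for $k\gg0$ the ideal $J_k$ has exactly $\sum(a_j-1)$ minimal generators.
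\end{corollary}

\begin{proof}
In view of Lemma~\ref{ht} and Theorems~\ref{main} and~\ref{finite}, only the last assertion needs a proof. The classes of the $D_j$ form a basis of the class group. So $a_j$ is the order of vanishing along $D_j$ of the wedge product of a basis of $\g$. Let $O$ be the open orbit in $D_j$. We show that $\mu_O=a_j-1$.

A non-zero invariant linear form on $\widehat X$ vanishes on the whole boundary. Near a general point of $\widehat O$ it equals $zu^e$. Here $e\geq1$, the functions $u,w_2,\ldots,w_n$ are local coordinates on $X$ with $O=\{u=0\}$, and $z$ is an invertible fiber coordinate. Since this form is invariant, the fields from $\g$ are regular combinations of the everywhere independent fields
$$u\partial_u-ez\partial_z,\quad\partial_{w_2},\ \ldots,\ \partial_{w_n}.$$
The determinant of the matrix of coefficients has order $a_j-1$ along $O$. The matrix has corank at most one there, because $O$ is an orbit. So its Smith form is $\operatorname{diag}(1,\ldots,1,u^{a_j-1})$. In suitable fiber coordinates, $\Lambda$ is given by $\sigma_1=\ldots=\sigma_{n-1}=u^{a_j-1}\sigma_n=0$. Hence $\mu_O=a_j-1$.
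\end{proof}

\section{Examples and problems}\label{secex}

\begin{exmp}
The action on $\P^n$ by translations fixes a hyperplane pointwise, so its modality is $n-1$. Here $J_k=(t_1,\ldots,t_n)^{k+1}$ and $\beta_1(k)=\binom{k+n}{n-1}$.

The action given by the algebra $\K[e]/(e^{n+1})$ has one orbit in each dimension. By Corollary~\ref{add}, the ideal $J_k$ has $n$ generators for $k\gg0$. So $A_k$ is a complete intersection, and the orbit of codimension $i$ has multiplicity $\binom ni$.
\end{exmp}

\begin{exmp}
The Hirzebruch surface of degree $d\geq1$ has two additive actions~\cite{HT,Dz}. In both cases the boundary consists of the negative section $D_1$ and a fiber $D_2$, and $-K_X=2D_1+(d+2)D_2$. The normalized action fixes $D_2$ pointwise. Its Betti numbers therefore have growth exponent one. The non-normalized action has four orbits. For every embedding and every $k\gg0$, its Betti numbers are
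$$(\beta_0,\beta_1,\beta_2)=(1,\ d+2,\ d+1).$$
The last number is found from the equality $\beta_0-\beta_1+\beta_2=0$.
\end{exmp}

\begin{exmp}
Let $A=\K[e]/(e^4)$, and let $X$ be the blow-up of $\P(A)=\P^3$ along the invariant line $\P(e^2A)$. The exceptional divisor is $\P(e^2A)\times\P(A/e^2A)$. The group $\Ga^3$ acts on both factors through the same quotient $\Ga$. So $X$ has a single fixed point but has modality one, and the Betti numbers are unbounded. Thus the growth is not governed by the fixed locus alone.
\end{exmp}

\begin{exmp}
Let $X$ be the full flag variety of a semisimple group and $G$ a maximal unipotent subgroup. By Kostant's theorem, $\beta_i(k)$ is the number of Schubert cells of codimension $i$. So all multiplicities $\mu_O$ are equal to one. The resolution in Theorem~\ref{finite} is the one constructed by Kempf~\cite{Ke}.
\end{exmp}

We close with three questions that our arguments do not settle. The lower bound in Theorem~\ref{main} is proved for at least one degree in every interval of a fixed length, but not for every degree.

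\begin{prob}
Does the sequence $\beta(k)/k^m$, where $m=\md X$, converge? Find the growth exponent of each $\beta_i(k)$ separately.
\end{prob}

The degree from which Theorem~\ref{finite} holds depends on roots of $b$-functions, and we give no bound for it.

\begin{prob}
Bound this degree in terms of the geometry of $X$.
\end{prob}

\begin{prob}
For an additive action with finitely many orbits on a projective toric variety, express all multiplicities $\mu_O$ in terms of the fan.
\end{prob}

\end{document}
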